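\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\io}{\bar{\Omega}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Gravitating bodies with a liquid core]{Asymptotic behaviour of gravitating rigid bodies with a viscous liquid core}
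\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ rigid bodies of arbitrary shape which move under their mutual Newtonian attraction. At least one of them contains a cavity filled by a Navier-Stokes liquid. For generic mass distributions, we prove an alternative which goes back to Darwin: every weak solution either tends to collision or escape, or it converges to a single relative equilibrium, in which all orbits are circular and all bodies rotate synchronously. The data may be large, and the gravitational potential is not truncated.

For $N\geq3$, we show that the strong solutions which converge start from a countable union of Lipschitz hypersurfaces. Thus one liquid core, however small, drives almost every global strong solution to collision or escape. For two bodies, we give explicit conditions which imply locking.
\end{abstract}
\maketitle

\section{Introduction}

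We consider the motion of $N\geq2$ extended bodies under their own gravitation. In its own frame, the $i$-th body occupies the closure $\cS_i\subset\R^3$ of a bounded domain, and $\R^3\setminus\cS_i$ is connected. It consists of a cavity $\cF_i$ and a rigid part $\cB_i=\cS_i\setminus\cF_i$. The cavity is either empty or a smooth domain compactly contained in the interior of $\cS_i$, and we assume that $\cF_1\neq\emptyset$. The cavities are filled by a liquid of density $1$ and viscosity $\nu>0$, and $\cB_i$ has a continuous density $\rho_i>0$. We write $\dd m_i$ for the resulting mass distribution on $\cS_i$, $m_i$ for its total mass and $I_i$ for its inertia tensor. Its center of mass is $y=0$.

The position of the body is a rigid motion $g_iy=x_i+R_iy$, where the sets $g_i\cS_i$ are disjoint. The potential energy is
\[
V=-\sum_{i<j}\iint\frac{\dd m_i(y)\,\dd m_j(\tilde y)}{|g_iy-g_j\tilde y|},
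\]
and the torque $\tau_i$ is defined by $\tau_i\cdot e=-\frac{\dd}{\dd s}V(\dots,R_i\exp(s[e]),\dots)|_{s=0}$, where $[e]y=e\times y$. Let $\Omega_i$ be the angular velocity of $\cB_i$ and $u_i$ the relative velocity of the liquid, both in the frame of the body. The equations of motion are
\begin{equation}\label{eq:sys}
\left\{\begin{array}{rcll}
u_i'+\Omega_i'\times y+2\Omega_i\times u_i+(u_i\cdot\nabla)u_i-\nu\Delta u_i+\nabla p_i&=&0,&\text{in }\cF_i,\\
\operatorname{div}u_i&=&0,&\text{in }\cF_i,\\
u_i&=&0,&\text{on }\partial\cF_i,\\
A_i'+\Omega_i\times A_i&=&\tau_i,\\
R_i'&=&R_i[\Omega_i],\\
m_ix_i''&=&-\nabla_{x_i}V,
\end{array}\right.
\end{equation}
where
\[
A_i=I_i\Omega_i+b_i(u_i),\qquad b_i(\varphi):=\int_{\cF_i}y\times\varphi\,\dd y.
\]
The gravitational force on the liquid is a gradient and is contained in the pressure $p_i$. By Galilean invariance, we assume $\sum m_ix_i=0$. A \emph{relative equilibrium} is a solution in which all $u_i$ vanish and the whole configuration rotates uniformly, like one rigid body. We set
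\[
d(t):=\min_{i<j}\operatorname{dist}(g_i\cS_i,g_j\cS_j),\qquad D(t):=\max_{i<j}|x_i-x_j|.
\]

We fix the shapes and reference densities $\rho_i^0$ for which each $I_i$ has three distinct eigenvalues. Let $\cD$ be the set of all positive continuous $\rho=(\rho_1,\dots,\rho_N)$ such that $\rho_i$ and $\rho_i^0$ have the same moments of order at most two. It is an open subset of an affine Banach space. All $\rho\in\cD$ give the same masses, centers of mass and inertia tensors. Weak and strong solutions are defined in Section \ref{sec:sol}.

\begin{thm}\label{thm:main}
There is a residual set $\cD_0\subset\cD$, independent of $\nu$, with the following property. If $\rho\in\cD_0$, then every weak solution of \eqref{eq:sys} on $[0,\infty)$ satisfies $\|u_i(t)\|_{L^2}\to0$ for all $i$, and exactly one of the following holds as $t\to\infty$.
\begin{enumerate}
\item[(i)] Collision or escape: $d(t)^{-1}+D(t)\to\infty$.
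\item[(ii)] Locking: the relative positions $g_i^{-1}g_j$ converge to those of a relative equilibrium, and there is $\omega\in\R^3$ such that $R_i\Omega_i\to\omega$ and $x_i'-\omega\times x_i\to0$ for all $i$.
\end{enumerate}
For $N=2$, case (i) means that either $d(t)\to0$ or $d(t)\to\infty$.
\end{thm}

\begin{thm}\label{thm:generic}
Let $\rho\in\cD_0$. There is a set $\mathcal N$ of initial values, contained in a countable union of Lipschitz hypersurfaces of the phase space, such that every global strong solution starting outside $\mathcal N$ satisfies the following.
\begin{enumerate}
\item If $N\geq3$, then (i) holds.
\item If $N=2$ and (ii) holds, then the convergence is exponential and, up to rotations, the limit is a strict local minimum of the energy at fixed angular momentum.
\end{enumerate}
\end{thm}

A Lipschitz hypersurface is, in a chart, the graph of a Lipschitz function over a closed hyperplane. In particular, $\mathcal N$ is meagre. If $\nu$ is large compared to the data, a strong solution can only end in a collision (Lemma \ref{lem:strong}). In this regime, Theorem \ref{thm:generic} does not depend on the regularity problem for the Navier-Stokes equations.

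The expectation behind these results goes back to Darwin \cite{Darwin}, see also \cite{Hut}. Internal friction lowers the energy and preserves the angular momentum. A system which stays together without collisions should therefore settle at a critical point of the energy under this constraint, and typically at a minimum. The gap in this reasoning is that friction acts inside the bodies and not on their orbits. One has to exclude all other motions along which it vanishes. Such motions do exist for special mass distributions, see Remark \ref{rem:exceptions}.

Our starting point is Disser's proof of Zhukovskiy's Theorem for a single free body \cite{Disser}, see also \cite{GMZ,DGMZ}. She applies an invariance principle to one weak trajectory at a time. Since the total dissipation is finite, the liquid comes to rest. In the limit, $\Omega'\times y$ must be a gradient, so $\Omega$ is constant. For one body, this identifies the limit. Exponential convergence and instability results for that problem were obtained in \cite{Galdi,MPS}. For \eqref{eq:sys}, the forces are part of the unknown and do not decay. The same argument shows only that one body spins uniformly, and we have to deduce from this that the remaining $6(N-1)$ degrees of freedom are frozen.

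In celestial mechanics, friction between a liquid core and a mantle is a classical mechanism of dissipation \cite{GP}, usually studied in averaged models. The closest rigorous result known to us is due to Haus and Bambusi \cite{HB}. They consider one viscoelastic satellite of a point mass and assume that all deformations dissipate energy. Under a nondegeneracy condition, they use LaSalle's principle to show that the orbit is unbounded, or leads to a collision, or is captured in synchronous rotation. For $N$ bodies, Scheeres \cite{Scheeres} studied the minima of the energy as candidates for final states, and Moeckel \cite{Moeckel} proved his conjecture that for $N\geq3$, no relative equilibrium without contact is a minimum. These results concern the energy function and not a dissipative evolution. To our knowledge, Theorems \ref{thm:main} and \ref{thm:generic} are the first to establish the dynamical statement for $N\geq3$. The conservative planetary problem behaves differently. It has a set of bounded quasi-periodic motions of positive measure \cite{Fejoz}, and the topological size of the set of non-wandering motions is the subject of a well-known question of Herman \cite{Herman}.

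The problem of showing that a motion is rigid if one observable is constant resembles Saari's conjecture. Schmah and Stoica \cite{SS} proved a generic version of that conjecture by jet transversality, and related arguments are used for generic observability \cite{Aeyels}. We follow this idea. However, we are not free to perturb the potential, which must remain Newtonian. The main new step is to show that redistributing mass inside the bodies gives enough perturbations.

The paper is organized as follows. Sections \ref{sec:model} and \ref{sec:sol} contain the notation and the basic estimates. In Section \ref{sec:jets}, we determine how $V$ can be varied. In Section \ref{sec:rigid}, we deduce three generic properties of the system without liquid motion. Theorem \ref{thm:main} is proved in Section \ref{sec:lasalle} and Theorem \ref{thm:generic} in Section \ref{sec:instab}. In Section \ref{sec:two}, we give criteria for locking of two bodies, one of which needs no genericity.

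\section{Model and notation}\label{sec:model}

We call the last three lines of \eqref{eq:sys}, with $u_i=0$, the \emph{rigid system}. It is invariant under rotations, which we remove by working in the frame of the first body. Let $G=\mathrm{SE}(3)$, and let $\mathfrak g$ be its Lie algebra of rigid vector fields on $\R^3$. Tangent and cotangent spaces of $G$ are identified with $\mathfrak g$ and $\mathfrak g^*$ by left translation. The relative positions
\[
q=(q_2,\dots,q_N),\qquad q_j:=g_1^{-1}g_j,
\]
range over an open set $\cQ\subset G^{N-1}$ of dimension $n:=6(N-1)$. The sublevel sets of $d^{-1}+D$ are compact in $\cQ$, and $V$ is real analytic on $\cQ$.

The states of the rigid system modulo rotations form the manifold $\cZ$ of all $z=(q,v,\Omega)$, where $v=q'\in T_q\cQ$ and $\Omega=\Omega_1$. The energy is
\[
\bar E(z)=\tfrac12\Omega\cdot\II(q)\Omega+\Omega\cdot C(q)v+\tfrac12v\cdot M(q)v+V(q),
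\]
and the total angular momentum in the frame of the first body is
\[
\Lambda=\II(q)\Omega+C(q)v.
\]
Here $\II(q)$ is the inertia tensor of the whole configuration with respect to its center of mass. The kinetic energy is positive definite, and $\II$, $C$, $M$ do not depend on $\rho\in\cD$. The map $C(q)$ is nonzero on each factor $T_{q_j}G$, since spinning one body about its center of mass produces angular momentum. With $\mathcal L=\bar E-2V$, the rigid system reads, in local coordinates,
\begin{equation}\label{eq:rigid}
\frac{\dd}{\dd t}\partial_v\mathcal L=\partial_q\mathcal L,\qquad\Lambda'+\Omega\times\Lambda=0.
\end{equation}
We write it as $z'=X(z)$. It preserves the sets $\cZ_c:=\{|\Lambda|=c\}$. For $c>0$, $\cZ_c$ is a symplectic manifold, on which $X$ is the Hamiltonian vector field of $\bar E$, cf.\ \cite{MR}.

The set $\cE$ of zeros of $X$ corresponds to the relative equilibria. It consists of the points $(q,0,\Omega)$ with
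\begin{equation}\label{eq:equil}
\Omega\times\II(q)\Omega=0,\qquad F(q,\Omega):=\dd V(q)-\tfrac12\Omega\cdot\dd\II(q)\,\Omega=0.
\end{equation}
We write $F_j\in\mathfrak g^*$ for the component of $F$ in the factor $q_j$.

Finally, we fix a unit vector $e$. Rotating the first body about $e$ replaces every $q_j$ by $\exp(-s[e])q_j$. Therefore
\begin{equation}\label{eq:Y}
\tau_1\cdot e=YV
\end{equation}
for a vector field $Y$ on $\cQ$ whose component $Y_j$ in each factor vanishes nowhere.

\section{Weak and strong solutions}\label{sec:sol}

Let $L^2_\sigma$ and $H^1_{0,\sigma}$ be the usual solenoidal spaces on the disjoint union of the cavities, let $P$ be the Helmholtz projection, and write $u=(u_i)$ and $b(u)=(b_i(u_i))$. As in \cite{Disser}, we use the angular velocities $\io_i:=I_i^{-1}A_i$ and the norm
\[
\|u\|_*^2:=\|u\|_2^2-\sum_ib_i(u_i)\cdot I_i^{-1}b_i(u_i)=\sum_i\int_{\cS_i}|u_i-I_i^{-1}b_i(u_i)\times y|^2\,\dd m_i,
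\]
where $u_i=0$ on $\cB_i$. The integral over $\cB_i$ controls $|b_i(u_i)|^2$, so this norm is equivalent to $\|\cdot\|_2$. To a state of \eqref{eq:sys} we associate the state $z\in\cZ$ of the rigid system with positions $g_i$, velocities $x_i'$ and angular velocities $\io_i$. The total energy is
\[
E=\bar E(z)+\tfrac12\|u\|_*^2.
\]

A \emph{weak solution} on $[0,T)$ has $q(t)\in\cQ$ and $u\in C_w([0,T);L^2_\sigma)\cap L^2_{loc}([0,T);H^1_{0,\sigma})$. It satisfies the last three lines of \eqref{eq:sys} classically, the identity
\begin{equation}\label{eq:weak}
\frac{\dd}{\dd t}\big[(u_i,\varphi)+\Omega_i\cdot b_i(\varphi)\big]+(2\Omega_i\times u_i+(u_i\cdot\nabla)u_i,\varphi)+\nu(\nabla u_i,\nabla\varphi)=0
\end{equation}
for all solenoidal $\varphi\in C_c^\infty(\cF_i)$, and the energy inequality
\begin{equation}\label{eq:EI}
E(t)+\nu\int_s^t\|\nabla u\|_2^2\leq E(s)
\end{equation}
for $s=0$, almost all $s>0$, and all $t>s$. This is the class which Galerkin's method produces up to the first contact, cf.\ \cite{ST} for one body. We only use the properties just listed.

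\begin{lem}\label{lem:weak}
For every weak solution, the angular momentum $a=\sum_i(m_ix_i\times x_i'+R_iA_i)=R_1\Lambda$ is constant, and
\begin{equation}\label{eq:z}
z'=X(z)+B(z)b(u)
\end{equation}
with a smooth field $B$ of linear maps. The quantities $|x_i'|$, $|\Omega_i|$, $|A_i|$, $|A_i'|$, $\|u\|_2$ and $\nu\int_0^T\|\nabla u\|_2^2$ are bounded in terms of an upper bound for $E(0)$. If $T=\infty$, then $\|u(t)\|_2\to0$.
\end{lem}

\begin{proof}
We have $(R_iA_i)'=R_i\tau_i$, so $a'=0$ by the rotation invariance of $V$. Inserting $\Omega_i=\io_i-I_i^{-1}b_i(u_i)$ into \eqref{eq:sys} gives \eqref{eq:z}. Bounded densities generate bounded potentials and fields. Hence $V$ and $\tau_i$ are bounded on all of $\cQ$, and the bounds follow from \eqref{eq:EI}. Since $\tau_i\cdot\Omega_i=A_i'\cdot\Omega_i$,
\[
\Big|\frac{\dd}{\dd t}\bar E(z)\Big|=\Big|\sum_i(\io_i-\Omega_i)\cdot A_i'\Big|\leq C\|u\|_2.
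\]
So \eqref{eq:EI} gives $\|u(t)\|_*^2\leq\|u(s)\|_*^2+C\int_s^t\|u\|_2$. We average over $s\in(t-1,t)$ and use that $\int_0^\infty\|u\|_2^2<\infty$.
\end{proof}

Let $\mathbb E$ be the bounded, positive, invertible operator on $L^2_\sigma$ with $(\mathbb Eu,u)=\|u\|_*^2$. The equations for the liquid take the form
\begin{equation}\label{eq:u}
u'+\cA u=f(z,u):=-\mathbb E^{-1}P\big(\io_i'\times y+2\Omega_i\times u_i+(u_i\cdot\nabla)u_i\big)_i,\qquad\cA:=-\nu\mathbb E^{-1}P\Delta,
\end{equation}
where $\io_i'$ stands for $I_i^{-1}(\tau_i-\Omega_i\times A_i)$. With respect to $\|\cdot\|_*$, the operator $\cA$ is self-adjoint and positive with compact resolvent, and $D(\cA^{1/2})=H^1_{0,\sigma}$. We set
\[
\cX:=D(\cA^{7/8})\subset H^{7/4}\subset L^\infty\cap W^{1,3}.
\]
Then $f:\cZ\times\cX\to L^2_\sigma$ is smooth. By the theory of semilinear parabolic equations \cite[Ch.~3]{Henry}, \eqref{eq:z} and \eqref{eq:u} define a local semiflow $S_t$ of smooth maps on the \emph{phase space} $\cZ\times\cX$. Its trajectories are the \emph{strong solutions}. They are weak solutions with equality in \eqref{eq:EI}.

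\begin{lem}\label{lem:strong}
\begin{enumerate}
\item If a global strong solution satisfies $z(t)\to z_*\in\cE$, then $u(t)\to0$ in $\cX$.
\item For every $R>0$ there is $\nu_0$ such that for $\nu\geq\nu_0$, a maximal strong solution with $E(0)\leq R$ and $\|\nabla u(0)\|_2\leq R$ is either global or satisfies $d(t)\to0$ in finite time.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta=\|\nabla u\|_2^2$. We test \eqref{eq:u} with $\cA u$ and use Lemma \ref{lem:weak} and the estimate $\|(u\cdot\nabla)u\|_2\leq C\eta^{3/4}\|P\Delta u\|_2^{1/2}$. This gives
\[
\eta'+C^{-1}\nu\eta\leq C\nu^{-1}+C\nu^{-3}\eta^3,
\]
where $C$ depends on the bound for $E(0)$, but not on $\nu$.

For (1), we argue as in \cite{Disser}. If $\eta(t)\geq\delta$ at a large time $t$, then $\eta\geq\delta/2$ on a preceding interval whose length is independent of $t$. Since $\eta$ is integrable, $\eta(t)\to0$. Moreover, $\io_i'\to0$ because $z_*\in\cE$. Thus $\|f\|_2\leq o(1)(1+\|u\|_\cX)$. The claim follows from Duhamel's formula, since the norm of $e^{-t\cA}:L^2_\sigma\to\cX$ is integrable on $(0,\infty)$.

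For (2) and large $\nu$, the differential inequality implies $\eta\leq R^2$. Then $\|f\|_2\leq C(1+\|u\|_\cX)$, so $\|u\|_\cX$ stays bounded on bounded intervals. The velocities are bounded as well. Hence the solution can be continued unless two bodies touch.
\end{proof}

\section{Variation of the mass distribution}\label{sec:jets}

Let $\cH$ be the space of harmonic polynomials on $\R^3$. Let $\cW$ be the linear span of the functions
\[
G\ni g\mapsto\phi(gy),\qquad\phi\in\cH,\ y\in\R^3.
\]
This space is invariant under left translations. We show that, up to a given order, its elements can be added to $V$ by changing $\rho_1$.

\begin{lem}\label{lem:W}
Let $g\in G$, $0\neq v\in\mathfrak g$, $\xi\in\mathfrak g^*$ and $k\geq0$. Then there is $W\in\cW$ whose $k$-jet at $g$ vanishes and which satisfies $\dd^{k+1}W(g)(v,\dots,v,\cdot)=\xi$.
\end{lem}

\begin{proof}
We may assume that $g$ is the identity. The covectors which can be attained form a linear space, so it suffices to show that no $0\neq w\in\mathfrak g$ annihilates it. Choose $y$ with $v(y)\neq0\neq w(y)$. Choose orthonormal vectors $e_1,e_2$ such that $e_1\times e_2$ is parallel to neither $v(y)$ nor $w(y)$, and set $\zeta=e_1+\mathrm ie_2$. The real and imaginary parts of $W(g)=(\zeta\cdot(gy-y))^{k+1}$ belong to $\cW$ and have vanishing $k$-jets. Finally,
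\[
\dd^{k+1}W(v,\dots,v,w)=(k+1)!\,(\zeta\cdot v(y))^k\,(\zeta\cdot w(y))\neq0.\qedhere
\]
\end{proof}

The next lemma is the duality argument behind Runge's theorem.

\begin{lem}\label{lem:runge}
Let $T=\sum T_l$ be a finite sum of distributions supported in disjoint compact sets $K_l\subset\R^3$, each with connected complement. If $U=T*|x|^{-1}$ coincides with a polynomial on some ball outside $\bigcup K_l$, then every $T_l$ annihilates $\cH$. This applies in particular if $T$ annihilates $\cH$.
\end{lem}

\begin{proof}
By the Mayer-Vietoris sequence, the complement of $\bigcup K_l$ is connected. On this set $U$ is analytic and tends to zero at infinity, so it vanishes there. Let $\chi$ be a cut-off function which is $1$ near $K_l$ and $0$ near the other sets. For $\phi\in\cH$, we obtain $4\pi\langle T_l,\phi\rangle=-\langle U,\Delta(\chi\phi)\rangle=0$. If $T$ annihilates $\cH$, then $U=0$ near infinity by the multipole expansion.
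\end{proof}

We fix $K:=2n+5$. A continuous function $\sigma$ on $\cB_i$ is called \emph{admissible} if its moments of order at most two vanish.

\begin{prop}\label{prop:jets}
There is an open and dense set $\cD_1\subset\cD$ with the following property. For all $\rho\in\cD_1$, $q\in\cQ$ and $W_2,\dots,W_N\in\cW$, there is an admissible $\sigma$ on $\cB_1$ such that replacing $\rho_1$ by $\rho_1+s\sigma$ adds to $V$ a function with the same $K$-jet at $q$ as $s\sum_jW_j(q_j)$.
\end{prop}

\begin{proof}
Let $\cW_K$ be the finite-dimensional space of $K$-jets at the identity of elements of $\cW$. For a compactly supported signed measure $m$, let $\Theta_m:\cH\to\cW_K$ map $\phi$ to the jet of $g\mapsto\int\phi(gy)\,\dd m(y)$. We define $\cD_1$ by the open condition that $\Theta_{m_j}$ is onto for $j=2,\dots,N$.

To prove density, fix $j$ and a small ball in the interior of $\cB_j$. The jet of $\phi(gy)$ is a polynomial in $y$. So there are finitely many points $y_l$ in the ball such that the jets of the functions $\phi(gy_l)$, $\phi\in\cH$, span $\cW_K$. We give them the weights $c_l=1$. We add ten further points of the ball which are unisolvent for quadratic polynomials, with weights chosen such that all moments of $m_*=\sum c_l\delta_{y_l}$ of order at most two vanish.

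Let $\ell$ be a linear functional on jets which annihilates the range of $\Theta_{m_*}$. Applying $\ell$ to the jet of $\phi(gy_l)$ defines a distribution $T_l$ supported at $y_l$, and $\sum c_lT_l$ annihilates $\cH$. By Lemma \ref{lem:runge}, so does each $c_lT_l$. Hence $\ell$ vanishes on $\cW_K$, and $\Theta_{m_*}$ is onto. Let $\sigma_*$ be the convolution of $m_*$ with a radial mollifier of small support. It is admissible, and $\Theta_{\sigma_*}=\Theta_{m_*}$ by the mean value property. A suitable minor of $\Theta_{m_j}+s\Theta_{\sigma_*}$ is a nonzero polynomial in $s$. So this map is onto for all small $s\neq0$, and $\cD_1$ is dense.

Now let $\rho\in\cD_1$ and $q\in\cQ$. An admissible $\sigma$ on $\cB_1$ changes $V$ by
\[
\sum_{j\geq2}W_j^\sigma(q_j),\qquad W_j^\sigma(g):=-\int(\sigma*|x|^{-1})(gy)\,\dd m_j(y).
\]
Let $\ell_j$ be linear functionals on the $K$-jets at $q_j$ such that $\sum_j\ell_j(W_j^\sigma)=0$ for all admissible $\sigma$. By finite-dimensional duality, it suffices to show that each $\ell_j$ annihilates $\cW$. Applying $\ell_j$ to the jet of $\int\phi(gy)\,\dd m_j(y)$ defines a distribution $T_j$ supported in $q_j\cS_j$. The potential of $\sum T_j$ is orthogonal to all admissible $\sigma$, so it is a polynomial on a ball in $\cB_1$. By Lemma \ref{lem:runge}, $T_j$ annihilates $\cH$. Since $\Theta_{m_j}$ is onto and $\cH$ is invariant under $q_j$, this means that $\ell_j$ annihilates $\cW$.
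\end{proof}

\section{Properties of the rigid system}\label{sec:rigid}

We call an equilibrium $(q,0,\Omega)\in\cE\cap\cZ_c$ \emph{regular} if $\Omega\neq0$, the eigenvalues of $\II(q)$ are simple, and the linearization $L$ of $X|_{\cZ_c}$ is invertible and has no complex eigenvector with vanishing $\Omega$-component.

\begin{prop}\label{prop:rigid}
There is a residual set $\cD_0\subset\cD_1$ such that for $\rho\in\cD_0$,
\begin{enumerate}
\item every solution of $z'=X(z)$ on an open interval with constant $\Omega$ is an equilibrium,
\item for every $c\geq0$, the set $\cE\cap\cZ_c$ is discrete,
\item all but countably many equilibria are regular.
\end{enumerate}
\end{prop}

We use the parametric transversality theorem \cite{AR} in the following form.

\begin{itemize}
\item[(T)] Let $\cY$ be a second countable manifold of finite dimension, $\mathcal P$ an open subset of a separable Banach space, and $\Phi$ a smooth map from an open subset of $\mathcal P\times\cY$ to $\R^k$. Assume that the derivative of $\Phi$ in the first variable is onto at every zero. Then for $p$ in a residual subset of $\mathcal P$, the zero set of $\Phi(p,\cdot)$ is empty if $k>\dim\cY$, and at most countable if $k=\dim\cY$.
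\end{itemize}

We also use two standard facts \cite{BCR,BM}. A semialgebraic set is a finite union of semialgebraic analytic manifolds, on each of which a given polynomial map has constant rank. A real analytic set which is not discrete contains a non-constant analytic arc.

The first equation in \eqref{eq:equil} does not depend on $\rho$. It defines the algebraic set
\[
\Sigma:=\{(q,\Omega)\in G^{N-1}\times\R^3:\Omega\times\II(q)\Omega=0\},
\]
whose size is controlled by the next lemma.

\begin{lem}\label{lem:dim}
Fix all components of $q$ except $q_j$. The set of $q_j\in G$ for which $\II(q)$ has a multiple eigenvalue has codimension at least $2$. The set for which $\II(q)$ is scalar has codimension at least $3$.
\end{lem}

\begin{proof}
Let $R$ be the orientation of the $j$-th body and $x$ its position relative to the center of mass of the others. Then
\[
\II=\II_0(R)+\mu(|x|^2\mathrm{Id}-x\otimes x),
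\]
where $\mu>0$ and $\II_0(R)-RI_jR^T$ is constant. If $\II$ is scalar for both $x$ and $\tilde x$, then $x\otimes x-\tilde x\otimes\tilde x$ is scalar and of rank at most two, so $\tilde x=\pm x$. This proves the second claim.

Since $I_j$ has distinct eigenvalues, $\II_0(R)$ is scalar for at most finitely many $R$. Take any other $R$. If $\II$ has a multiple eigenvalue, then for some $s$, the matrix $\II_s:=\II_0-s\,\mathrm{Id}\neq0$ differs from $\mu x\otimes x$ by a matrix of rank at most one. Hence $s$ is an eigenvalue of $\II_0$ and $x$ lies in the range of $\II_s$. This range is a line or a plane. In the second case, $x$ lies on the conic $\mu x\cdot\II_s^{-1}x=1$ in that plane. So $x$ is confined to a set of dimension at most one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}(1)]
Let $\cY=\{z\in\cZ:v\neq0\}$, which has dimension $2n+3$. For $z\in\cY$, let $q(t)$ be the corresponding motion of the rigid system and set
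\[
h_k(\rho,z):=\frac{\dd^k}{\dd t^k}(YV)(q(t))\Big|_{t=0},\qquad k=1,\dots,2n+4.
\]
By \eqref{eq:rigid}, $q^{(l)}(0)$ involves derivatives of $V$ of order at most $l-1$. So if we add to $V$ a function $W$ with vanishing $k$-jet at $q$, then $h_1,\dots,h_{k-1}$ do not change, and $h_k$ changes by $\dd^{k+1}W(q)(v,\dots,v,Y)$. Choose $j$ with $v_j\neq0$. By Lemma \ref{lem:W}, this number is nonzero for some $W=W_j(q_j)$, and by Proposition \ref{prop:jets}, the change is realized by a variation of $\rho_1$. Hence $\partial_\rho(h_1,\dots,h_{2n+4})$ is onto. By (T), for a residual set of $\rho$, the $h_k$ have no common zero in $\cY$.

If $\Omega$ is constant along a solution, then so is $\tau_1=\Omega\times I_1\Omega$. By \eqref{eq:Y}, all $h_k$ vanish along the solution. Hence $v=0$ at all times.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}(2)]
If $\cE\cap\cZ_c$ is not discrete, it contains a non-constant analytic arc $(q(s),\Omega(s))$. Let $J$ be the set of $j$ for which $q_j(s)$ is not constant.

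We first note that $J\neq\emptyset$. If $q$ is constant, then so is $|\Omega|$, which is $c$ divided by an eigenvalue of $\II(q)$. In the principal axes of $I_1$, the equation $\Omega\times I_1\Omega=\tau_1(q)$ also fixes the pairwise products of the components of $\Omega$. So the squares of all signed sums of the three components are fixed, which leaves finitely many $\Omega$.

The arc lies in a fibre of the map
\[
\pi_J:\Sigma\ni(q,\Omega)\mapsto\big(|\II(q)\Omega|^2,(q_l)_{l\notin J}\big).
\]
For given $q$, the possible $\Omega$ in such a fibre form a set of dimension at most $0$, $1$ or $2$, according to whether $\II(q)$ has three, two or one distinct eigenvalues. By Lemma \ref{lem:dim}, every fibre has dimension at most $6|J|$. We split $\Sigma$ into manifolds on which $\pi_J$ has constant rank. We cover them by countably many charts $(p,w)$, in which the fibres are given by $p=\mathrm{const}$ and $w$ has at most $6|J|$ components. None of this depends on $\rho$ or $c$.

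A subarc lies in one chart. At a suitable point $s=0$ of it, we have $q_j'(0)\neq0$ for all $j\in J$, and one component of $w$ can be used as the parameter. The jets of order $n+4$ of curves with these properties, with constant $p$ and with $q(0)\in\cQ$, form a manifold $\cY$ with
\[
\dim\cY\leq n+3+(6|J|-1)(n+4)<6|J|(n+4).
\]
On $\cD_1\times\cY$, we consider the $6|J|(n+4)$ scalar functions given by
\[
\Phi_{j,k}:=\frac{\dd^k}{\dd s^k}F_j(q(s),\Omega(s))\Big|_{s=0}\in\mathfrak g^*,\qquad j\in J,\quad1\leq k\leq n+4.
\]
They vanish at the jet of our arc. Add to $V$ a function $W_j(q_j)$ with vanishing $k$-jet. This does not affect $\Phi_{l,\cdot}$ for $l\neq j$, nor $\Phi_{j,1},\dots,\Phi_{j,k-1}$. It changes $\Phi_{j,k}$ by $\dd^{k+1}W_j(q_j',\dots,q_j',\cdot)$, which is arbitrary by Lemma \ref{lem:W}. By Proposition \ref{prop:jets}, $\partial_\rho\Phi$ is onto, and (T) excludes zeros for a residual set of $\rho$. There are only countably many choices of $J$, the chart and the parameter.
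\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}(3)]
By Lemma \ref{lem:W} with $k=0$ and Proposition \ref{prop:jets}, $\partial_\rho F$ is onto. Let $\Sigma_0$ be the part of $\Sigma$ on which $\Omega\neq0$ and $\II(q)$ has simple eigenvalues. It is a manifold of dimension $n+1$. By Lemma \ref{lem:dim}, $\Sigma\setminus\Sigma_0$ has dimension at most $n$. So by (T), for a residual set of $\rho$, it contains only countably many zeros of $F$. We treat $\Sigma_0$ in three steps.

\emph{Step 1.} Let $\mathfrak h$ be the space of Hessians at $q$ of the functions $\sum W_j(q_j)$, where $W_j\in\cW$ has vanishing $1$-jet at $q_j$. In the left trivialization, this is a space of block diagonal forms which does not depend on $q$. We claim that for given $q$, there is an invertible $H_0\in\mathfrak h$ such that
\begin{equation}\label{eq:H0}
H_0w=\mu M(q)w,\qquad C(q)w=0
\end{equation}
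has no solution with $\mu\in\mathbb C$ and $w\neq0$.

Since $H_0$ is symmetric and $M$ is positive definite, it suffices to consider real $\mu$ and $w$. Fix the set $J$ of indices with $w_j\neq0$. The pairs $(\mu,w)$ with this $J$, $|w|=1$ and $Cw=0$ form a manifold of dimension at most $6|J|-1$, because $C$ is nonzero on each factor. By Lemma \ref{lem:W} with $k=1$, the map $H_0\mapsto((H_0w)_j)_{j\in J}$ is onto $\R^{6|J|}$. So (T) excludes \eqref{eq:H0} for generic $H_0$. The same count, with $\mu=0$ and without the condition $Cw=0$, gives invertibility.

\emph{Step 2.} Let $y=(q,\Omega)\in\Sigma_0$ with $q\in\cQ$. We work in local coordinates. For a symmetric matrix $H$, let $L(y,H)$ be the linearization on $\cZ_c$ which results if $F(y)=0$ and $\partial_q^2V(q)=H$. It is smooth in $y$ and affine in $H$. Let $O$ be the projection onto the $\Omega$-component and
\[
\mathsf P(y,H):=\det L\cdot\det\sum_{k=0}^{2n+1}(OL^k)^TOL^k.
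\]
The second factor vanishes exactly if $\ker O$ contains a nonzero invariant subspace of $L$. So an equilibrium $y$ is regular if and only if $\mathsf P(y,\partial_q^2V)\neq0$. We claim that $\mathsf P(y,H+tH_0)\neq0$ for large $t$.

By \eqref{eq:rigid}, an eigenvector $(w,sw,\theta)$ of $L(y,H+tH_0)$ with eigenvalue $s$ satisfies
\begin{gather}
(s^2M+sK_1+K_2+tH_0)w+(sC^T+K_3)\theta=0,\label{eq:lin1}\\
s\,\delta\Lambda+\Omega\times\delta\Lambda+\theta\times\Lambda=0,\qquad\Lambda\cdot\delta\Lambda=0,\qquad\delta\Lambda:=\II\theta+(sC+K_4)w,\label{eq:lin2}
\end{gather}
with matrices $K_l$ independent of $t$. If the claim fails, then along a sequence $t\to\infty$ there are solutions with $|w|+|\theta|=1$, and with either $\theta=0$ or $s=0$. We may assume that $(w,\theta)$ converges.

Let $\theta=0$. Since $M$ and $H_0$ are invertible, \eqref{eq:lin1} shows that $|s|^2/t$ is bounded above and away from zero. So $|s|\to\infty$, and \eqref{eq:lin2} gives $\delta\Lambda=0$ and then $Cw\to0$. In the limit we obtain a solution of \eqref{eq:H0}, which is impossible.

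Let $s=0$. Then $w\to0$ by \eqref{eq:lin1}. Write $\II\Omega=\lambda\Omega$. In the limit, \eqref{eq:lin2} becomes $\Omega\times(\II-\lambda)\theta=0$ and $\Omega\cdot\theta=0$. The vector $(\II-\lambda)\theta$ is also orthogonal to $\Omega$, so it vanishes. Since $\lambda$ is simple, $\theta=0$, contradicting the normalization.

\emph{Step 3.} Let $H_0$ range over a countable dense subset of $\mathfrak h$, regarded as left invariant fields of forms. Set
\[
\mathsf P_l(\rho,y):=\partial_t^l\,\mathsf P(y,\partial_q^2V+tH_0)\big|_{t=0}.
\]
Let $y\in\Sigma_0$ be an equilibrium which is not regular. By Step 2 and continuity, for one of these $H_0$ the polynomial $t\mapsto\mathsf P(y,\partial_q^2V+tH_0)$ vanishes at $0$, but not identically. So $\mathsf P_l=0\neq\mathsf P_{l+1}$ for some $l\geq0$.

On the open set $\{\mathsf P_{l+1}\neq0\}$, the derivative $\partial_\rho(F,\mathsf P_l)$ is onto $\R^{n+1}$. Indeed, $\partial_\rho F$ is onto, and by Proposition \ref{prop:jets} there is a variation of $V$ with vanishing $1$-jet and Hessian $H_0$, which has the image $(0,\mathsf P_{l+1})$. By (T), for a residual set of $\rho$, each of these countably many maps has at most countably many zeros. We let $\cD_0$ be the intersection of all residual sets obtained in this section.
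\end{proof}

\section{The invariance principle and proof of Theorem \ref{thm:main}}\label{sec:lasalle}

The following is Zhukovskiy's argument, applied to a single trajectory as in \cite{Disser}. It holds for all mass distributions.

\begin{prop}\label{prop:lasalle}
Consider a weak solution on $[0,\infty)$ and times $t_k\to\infty$ with $z(t_k)\to z_*\in\cZ$. Let $z_\infty$ be the maximal solution of $z'=X(z)$ with $z_\infty(0)=z_*$. Then $z(t_k+\cdot)\to z_\infty$ locally uniformly, and the component $\Omega$ of $z_\infty$ is constant.
\end{prop}

\begin{proof}
By Lemma \ref{lem:weak}, $b(u(t))\to0$. The convergence follows from \eqref{eq:z} and Gronwall's lemma, and it implies $\Omega_1(t_k+t)\to\Omega(t)$. We integrate \eqref{eq:weak} with $i=1$ from $t_k$ to $t_k+t$. Since $\|u\|_2\to0$ and $\|\nabla u\|_2^2$ is integrable, we obtain in the limit
\[
0=(\Omega(t)-\Omega(0))\cdot b_1(\varphi)=\int_{\cF_1}\big((\Omega(t)-\Omega(0))\times y\big)\cdot\varphi\,\dd y
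\]
for all solenoidal $\varphi\in C_c^\infty(\cF_1)$. So $(\Omega(t)-\Omega(0))\times y$ is a gradient, and its curl $2(\Omega(t)-\Omega(0))$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The decay of $u$ is contained in Lemma \ref{lem:weak}, and (i) and (ii) exclude each other. Assume that (i) fails. Then $q(t_k)$ stays in a compact subset of $\cQ$ for some $t_k\to\infty$. Since the velocities are bounded, $z(t)$ has an $\omega$-limit point $z_*\in\cZ$.

By Propositions \ref{prop:lasalle} and \ref{prop:rigid}(1), every $\omega$-limit point lies in $\cE\cap\cZ_c$, where $c=|a|$. By Proposition \ref{prop:rigid}(2), small spheres around $z_*$ contain no such point. If $z(t)$ did not converge to $z_*$, it would cross one of these spheres at arbitrarily large times, and so it would have an $\omega$-limit point on it. Hence $z(t)\to z_*=(q_*,0,\Omega_*)$.

In particular, $v\to0$, which means that $R_i\io_i-R_1\io_1\to0$ and $x_i'-R_1\io_1\times x_i\to0$. Let $\II(q_*)\Omega_*=\lambda\Omega_*$ with $\lambda>0$. From $R_1\Lambda=a$ we obtain $R_1\io_1\to\omega:=a/\lambda$. Since $\Omega_i-\io_i\to0$, this proves (ii).

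For $N=2$, the difference $D-d$ is bounded. So (i) says that the continuous function $d(t)$ eventually leaves every compact subset of $(0,\infty)$.
\end{proof}

\section{Instability and proof of Theorem \ref{thm:generic}}\label{sec:instab}

The first lemma is a case of Moeckel's theorem \cite{Moeckel}. We include a version of his argument.

\begin{lem}\label{lem:moeckel}
If $N\geq3$, no regular equilibrium is a local minimum of $\bar E$ on $\cZ_c$.
\end{lem}

\begin{proof}
Assume the contrary, and let $e=\Omega/|\Omega|$ and $\II(q)e=\lambda e$. For states with $v=0$, we have $\bar E=\frac12\Lambda\cdot\II^{-1}\Lambda+V$. Varying $\Lambda$ shows that $\lambda$ is the largest eigenvalue $\lambda_{\max}(q)$. It is simple, so its eigenvector depends continuously on $q$. Hence $q$ is a local minimum of $c^2/(2\lambda_{\max})+V$. It is then also a local minimum of the larger function
\[
U:=\frac{c^2}{2\,e\cdot\II e}+V,
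\]
which has the same value at $q$.

Let $R_1=\mathrm{Id}$, and let $^\perp$ denote the projection orthogonal to $e$. We keep all orientations fixed and replace $x_i$ by $x_i+\alpha_ih$, where $h\in\R^3$, $\sum m_i\alpha_i=0$ and $\sum m_i\alpha_i^2=1$. Then $V$ is harmonic in $h$, and
\[
e\cdot\II e=\lambda+2\xi\cdot h+|h^\perp|^2,\qquad\xi:=\sum m_i\alpha_ix_i^\perp.
\]
It follows that
\[
\Delta_hU\big|_{h=0}=\frac{c^2}{\lambda^2}\Big(\frac{4|\xi|^2}{\lambda}-2\Big).
\]
As $N\geq3$, there are two such vectors $\alpha$ which are orthogonal with respect to the weights $m_i$. By Bessel's inequality, the two values of $|\xi|^2$ add up to at most $\sum m_i|x_i^\perp|^2<\lambda$. For one of them, $\Delta_hU<0$, a contradiction.
\end{proof}

The second lemma is an instance of the Kelvin-Tait-Chetaev principle, cf.\ \cite{BKMR}.

\begin{lem}\label{lem:KTC}
Let $z_*\in\cZ_c$ be a regular equilibrium. The linearization $\mathbb L$ of \eqref{eq:z}, \eqref{eq:u} on $\cZ_c\times\cX$ at $(z_*,0)$ has no spectrum on the imaginary axis. If it has no eigenvalue with positive real part, then $z_*$ is a strict local minimum of $\bar E$ on $\cZ_c$.
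\end{lem}

\begin{proof}
The operator $\mathbb L$ is a lower order perturbation of $0\oplus(-\cA)$. It has compact resolvent and generates an analytic semigroup. The point $(z_*,0)$ is critical for $E$ on $\cZ_c\times\cX$. Let $E_2$ be the quadratic part of $E$ there. Expanding the energy equality to second order gives
\begin{equation}\label{eq:E2}
E_2(\zeta(t))+\nu\int_0^t\|\nabla\delta u\|_2^2=E_2(\zeta(0))
\end{equation}
for all solutions $\zeta=(\delta z,\delta u)$ of $\zeta'=\mathbb L\zeta$.

Let $\zeta$ be an eigenvector with eigenvalue $s\in\mathrm i\R$. The real and imaginary parts of $e^{st}\zeta$ are periodic, so $\delta u=0$ by \eqref{eq:E2}. Then $L\,\delta z=s\,\delta z$ by \eqref{eq:z}, and $s\neq0$ because $L$ is invertible. Let $\theta$ be the $\Omega$-component of $\delta z$. The linearization of \eqref{eq:u} in $\cF_1$ reduces to $P(s\theta\times y)=0$. Hence $\theta=0$, which contradicts regularity.

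If there is also no eigenvalue with positive real part, then all solutions decay, and \eqref{eq:E2} gives $E_2\geq0$. The Hessian of $\bar E|_{\cZ_c}$ is nondegenerate, since $L$ is invertible. So it is positive definite.
\end{proof}

The last two steps follow the usual treatment of stable sets for parabolic equations, cf.\ \cite{Henry}.

\begin{lem}\label{lem:dense}
At every point of the domain of $S_T$, $T>0$, its derivative has dense range.
\end{lem}

\begin{proof}
We trivialize $T\cZ$, set $\mathbb H=\R^{2n+3}\times L^2_\sigma$ and $\mathbb X=\R^{2n+3}\times\cX$, and extend $\cA$ by zero to the first factor. The variational equation has the form $\zeta'+\cA\zeta=\mathbb B(t)\zeta$. Since $u$ is solenoidal and bounded in $L^\infty\cap W^{1,3}$ on $[0,T]$, both $\mathbb B(t)$ and its adjoint are uniformly bounded from $D(\cA^{1/2})$ to $\mathbb H$. Let $\mathbb U(t,s)$ be the evolution operator. By Duhamel's formula, $\mathbb U(T,s):\mathbb H\to\mathbb X$ is bounded for $s<T$, and $\mathbb U(T,s)\zeta\to\zeta$ in $\mathbb X$ as $s\to T$ for every $\zeta\in\mathbb X$.

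We use backward uniqueness \cite{BT}: if $w\in H^1(t_0,t_1;\mathbb H)\cap L^2(t_0,t_1;D(\cA))$ satisfies $\|w'+\cA w\|\leq C\|(1+\cA)^{1/2}w\|$ and $w(t_1)=0$, then $w=0$. Let $0<s<T$, and let $w_0\in\mathbb H$ be orthogonal to $\mathbb U(s,0)\mathbb X$. The solution of $w'+\cA w=\mathbb B(s-t)^*w$ with $w(0)=w_0$ then satisfies $w(s)=0$. So it vanishes on $(0,s]$, and $w_0=0$. Thus $\mathbb U(s,0)\mathbb X$ is dense in $\mathbb H$. Consequently, the closure of $\mathbb U(T,0)\mathbb X$ in $\mathbb X$ contains $\mathbb U(T,s)\mathbb X$. We let $s\to T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\cE_u$ be the set of regular equilibria for which $\mathbb L$ has an eigenvalue with positive real part. Fix $z_*\in\cE_u$ and a chart of $\cZ$ around it. The derivative of $S_1$ at $(z_*,0)$ is compact. Let $\Pi\neq0$ be its spectral projection for the eigenvalues of modulus greater than $1$. In a suitable norm, the derivative expands the range of $\Pi$ by a factor at least $\beta_1$ and its kernel by a factor at most $\beta_2$, where $1<\beta_2<\beta_1$.

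Let $\mathcal U$ be a small ball around $(z_*,0)$, and let $\mathcal K$ be the set of points all of whose iterates under $S_1$ lie in $\mathcal U$. Then
\begin{equation}\label{eq:cone}
\|\Pi(p-\tilde p)\|\leq\|(1-\Pi)(p-\tilde p)\|\qquad\text{for all }p,\tilde p\in\mathcal K.
\end{equation}
Indeed, if $\mathcal U$ is small, the opposite inequality is preserved under $S_1$ and makes the left-hand side grow geometrically.

Let $k\geq1$ and $p_0\in S_k^{-1}(\mathcal K)$. By Lemma \ref{lem:dense}, there is a direction $\zeta$ whose image $\tilde\zeta$ under the derivative of $S_k$ at $p_0$ satisfies $\|\Pi\tilde\zeta\|>\|(1-\Pi)\tilde\zeta\|$. Since $S_k$ is $C^1$, \eqref{eq:cone} shows that differences of distinct points of $S_k^{-1}(\mathcal K)$ near $p_0$ avoid an open double cone around $\R\zeta$. So near $p_0$, this set is contained in a Lipschitz graph over a hyperplane complementary to $\zeta$. By separability, countably many such graphs cover $S_k^{-1}(\mathcal K)$.

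Countably many of the balls $\mathcal U$ cover $\cE_u\times\{0\}$. Let $\mathcal N$ be the union of the corresponding sets $S_k^{-1}(\mathcal K)$, $k\geq1$, and of the sets $\cZ_c\times\cX$ for which $\cZ_c$ contains an equilibrium that is not regular. By Proposition \ref{prop:rigid}(3), there are only countably many such $c$. Each $\cZ_c$ is a submanifold of positive codimension, since $\Lambda:\cZ\to\R^3$ is a submersion. So $\mathcal N$ has the required form.

Consider a global strong solution which starts outside $\mathcal N$ and does not satisfy (i). By the proof of Theorem \ref{thm:main} and Lemma \ref{lem:strong}, it converges in $\cZ\times\cX$ to an equilibrium $(z_*,0)$. By the choice of $\mathcal N$, $z_*$ is regular and does not belong to $\cE_u$. By Lemma \ref{lem:KTC}, it is a strict local minimum, and the spectrum of $\mathbb L$ lies in the open left half-plane. The principle of linearized stability \cite[Thm.~5.1.1]{Henry} gives exponential convergence. By Lemma \ref{lem:moeckel}, this case can occur only if $N=2$.
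\end{proof}

\section{A priori criteria for two bodies}\label{sec:two}

Let $N=2$, $\kappa=m_1m_2$ and $\mu=\kappa/(m_1+m_2)$. The two results of this section do not require $\rho\in\cD_0$. The first is the classical energy-momentum estimate.

\begin{prop}\label{prop:trap}
There is $c_0$ such that the following holds for every weak solution with $c=|a|\geq c_0$. If $c^2E(0)\leq-\frac25\mu\kappa^2$ and
\[
\tfrac23<\mu\kappa\,D(t)/c^2<2
\]
at $t=0$, then these two inequalities hold for all $t$.
\end{prop}

\begin{proof}
We have $E\geq c^2/(2\lambda_{\max})+V$, where $\lambda_{\max}=\mu D^2+O(1)$ and $V=-\kappa/D+O(D^{-2})$. For $s=\mu\kappa D/c^2\in[\frac23,2]$ and $c\to\infty$, this gives
\[
c^2E\geq\mu\kappa^2\Big(\frac1{2s^2}-\frac1s\Big)+o(1).
\]
At both endpoints, the bracket equals $-\frac38>-\frac25$. By \eqref{eq:EI}, they cannot be reached.
\end{proof}

These conditions hold in a neighbourhood of every sufficiently wide circular Kepler orbit with synchronous spins. So for $\rho\in\cD_0$, locking occurs on a nonempty open set of data, for every global weak solution.

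The second result treats an arbitrary triaxial satellite of a spherical planet. Here we drop the assumption on the eigenvalues of $I_2$, which is not used in Lemma \ref{lem:weak} or in Propositions \ref{prop:lasalle} and \ref{prop:trap}.

\begin{prop}
Let $\cS_2$ be a ball with a radial mass distribution, let $I_1$ have distinct eigenvalues, and set $r=R_1^T(x_2-x_1)$. There is $R_0$ such that every global weak solution for which $|r|$ is bounded and $|r|\geq R_0$ satisfies $r'(t)\to0$. This applies to the data of Proposition \ref{prop:trap} if $c$ is large.
\end{prop}

\begin{proof}
Here $V$ depends only on $r$. By Proposition \ref{prop:lasalle}, it suffices to show that $r$ is constant for every bounded solution on $\R$ of
\begin{equation}\label{eq:sat}
\mu\big(r''+2\Omega\times r'+\Omega\times(\Omega\times r)\big)=-\nabla V(r),\qquad r\times\nabla V(r)=\tau:=\Omega\times I_1\Omega,
\end{equation}
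with constant $\Omega$ and $|r|\geq R_0$. We choose $R_0$ such that $V$ is analytic for $|r|>R_0/2$.

Let $\tau\neq0$, and choose axes with $\Omega\parallel e_3$ and $\tau\parallel e_2$. Then $r_2=\partial_2V(r)=0$, and the second component of the first equation gives $r_1'=0$. If $r_3$ is not constant, then by analyticity, $r\times\nabla V=\tau$ on a half-line. This is impossible, since $r\times\nabla V\to0$ at infinity.

Let $\tau=0$, and write $r=s\vartheta$ with $|\vartheta|=1$. The function $s^3(V+\kappa/s)$ is smooth in $(\vartheta,1/s)$. At $1/s=0$, it equals $\frac{m_2}2(3\vartheta\cdot I_1\vartheta-\operatorname{tr}I_1)$, which is a Morse function on the sphere. So for large $R_0$, the motion takes place on one of six curves $\vartheta=\vartheta(s)$ with $|\partial_s\vartheta|\leq Cs^{-2}$, and there $\nabla V=|\nabla V|\vartheta$. The force is central, so $\ell=|r\times(r'+\Omega\times r)|$ is constant.

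Let $s_-$ and $s_+$ be the infimum and supremum of $s(t)$. Each of them is attained by a limit of time translates of the solution. At such a time $r'=0$, so
\begin{equation}\label{eq:spm}
s_-^2|\Omega\times\vartheta(s_-)|=\ell=s_+^2|\Omega\times\vartheta(s_+)|.
\end{equation}
Let $\Omega^\perp$ be the part of $\Omega$ orthogonal to $\vartheta(s_-)$. At $s_-$, \eqref{eq:sat} gives
\[
0\leq s''=s|\Omega^\perp|^2-|\nabla V|/\mu,\qquad s''\partial_s\vartheta=-(\Omega\cdot\vartheta)\,\Omega^\perp.
\]
Hence $\Omega^\perp\neq0$ and $|\Omega\cdot\vartheta(s_-)|\leq C|\Omega|/R_0$. For large $R_0$, it follows that $|\Omega\times\vartheta(s)|\geq|\Omega|/2$ on the whole curve, and that $s^2|\Omega\times\vartheta(s)|$ is strictly increasing. By \eqref{eq:spm}, $s_-=s_+$.
\end{proof}

\begin{rem}\label{rem:exceptions}
Theorem \ref{thm:main} does not hold for all mass distributions. Spherically symmetric bodies feel no torque and can move on Kepler ellipses forever. For an example with distinct moments of inertia, take an elliptical ring and a small ellipsoid, both symmetric with respect to the three coordinate planes. The ellipsoid can oscillate along the axis of the ring with $\Omega_i=0$ and $u=0$.
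\end{rem}

\begin{rem}
For $N\geq3$, we do not decide between collision and escape in case (i). We also do not know whether Theorem \ref{thm:generic} extends to weak solutions which pass through a singularity of the liquid, since Lemma \ref{lem:dense} is not available for them.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AR} R.~Abraham and J.~Robbin. {\em Transversal Mappings and Flows}. Benjamin, New York, 1967.

\bibitem{Aeyels} D.~Aeyels. Generic observability of differentiable systems. {\em SIAM J. Control Optim.}, 19:595--603, 1981.

\bibitem{BT} C.~Bardos and L.~Tartar. Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines. {\em Arch. Ration. Mech. Anal.}, 50:10--25, 1973.

\bibitem{BM} E.~Bierstone and P.~D. Milman. Semianalytic and subanalytic sets. {\em Publ. Math. IH\'ES}, 67:5--42, 1988.

\bibitem{BKMR} A.~M. Bloch, P.~S. Krishnaprasad, J.~E. Marsden, and T.~S. Ratiu. Dissipation induced instabilities. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 11:37--90, 1994.

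\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy. {\em Real Algebraic Geometry}. Springer, Berlin, 1998.

\bibitem{Darwin} G.~H. Darwin. The determination of the secular effects of tidal friction by a graphical method. {\em Proc. Roy. Soc. London}, 29:168--181, 1879.

\bibitem{Disser} K.~Disser. Asymptotic behaviour of a rigid body with a cavity filled by a viscous liquid. arXiv:1405.6221, 2014.

\bibitem{DGMZ} K.~Disser, G.~P. Galdi, G.~Mazzone, and P.~Zunino. Inertial motions of a rigid body with a cavity filled with a viscous liquid. {\em Arch. Ration. Mech. Anal.}, 221:487--526, 2016.

\bibitem{Fejoz} J.~F\'ejoz. D\'emonstration du `th\'eor\`eme d'Arnold' sur la stabilit\'e du syst\`eme plan\'etaire (d'apr\`es Herman). {\em Ergodic Theory Dynam. Systems}, 24:1521--1582, 2004.

\bibitem{Galdi} G.~P. Galdi. Stability of permanent rotations and long-time behavior of inertial motions of a rigid body with an interior liquid-filled cavity. arXiv:1704.01438, 2017.

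\bibitem{GMZ} G.~P. Galdi, G.~Mazzone, and P.~Zunino. Inertial motions of a rigid body with a cavity filled with a viscous liquid. arXiv:1405.6596, 2014.

\bibitem{GP} P.~Goldreich and S.~J. Peale. The obliquity of Venus. {\em Astron. J.}, 75:273--284, 1970.

\bibitem{HB} E.~Haus and D.~Bambusi. Asymptotic behavior of an elastic satellite with internal friction. {\em Math. Phys. Anal. Geom.}, 18:14, 2015.

\bibitem{Henry} D.~Henry. {\em Geometric Theory of Semilinear Parabolic Equations}, volume 840 of {\em Lecture Notes in Mathematics}. Springer, Berlin, 1981.

\bibitem{Herman} M.~Herman. Some open problems in dynamical systems. In {\em Proceedings of the ICM, Berlin 1998, Vol.~II}, pages 797--808, 1998.

\bibitem{Hut} P.~Hut. Stability of tidal equilibrium. {\em Astron. Astrophys.}, 92:167--170, 1980.

\bibitem{MR} J.~E. Marsden and T.~S. Ratiu. {\em Introduction to Mechanics and Symmetry}. Springer, New York, second edition, 1999.

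\bibitem{MPS} G.~Mazzone, J.~Pr\"uss, and G.~Simonett. A maximal regularity approach to the study of motion of a rigid body with a fluid-filled cavity. {\em J. Math. Fluid Mech.}, 21:44, 2019.

\bibitem{Moeckel} R.~Moeckel. Minimal energy configurations of gravitationally interacting rigid bodies. {\em Celestial Mech. Dynam. Astronom.}, 128:3--18, 2017.

\bibitem{Scheeres} D.~J. Scheeres. Minimum energy configurations in the $N$-body problem and the celestial mechanics of granular systems. {\em Celestial Mech. Dynam. Astronom.}, 113:291--320, 2012.

\bibitem{SS} T.~Schmah and C.~Stoica. Saari's conjecture is true for generic vector fields. {\em Trans. Amer. Math. Soc.}, 359:4429--4448, 2007.

\bibitem{ST} A.~L. Silvestre and T.~Takahashi. On the motion of a rigid body with a cavity filled with a viscous liquid. {\em Proc. Roy. Soc. Edinburgh Sect. A}, 142:391--423, 2012.

\end{thebibliography}

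\end{document}
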